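\documentclass[11pt]{amsart}

\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\onto}{\xrightarrow{\textnormal{onto}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Sobolev homeomorphic extensions in polar coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koski and Onninen proved that a boundary homeomorphism from a Jordan domain $\X$ onto a Jordan domain with rectifiable boundary has a homeomorphic extension in $\W^{1,1}$ if $\partial\X$ is rectifiable, and in $\W^{1,p}$, $1<p<2$, if $\X$ has $s$-hyperbolic growth with $s>p-1$. We give a short proof of this theorem and of its multiply connected version. The extension is an explicit map which takes level curves of one Riemann map to level curves of the other. The analytic input consists of Koebe's estimate and textbook facts about the Hardy space $H^1$.
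\end{abstract}

\maketitle

\section{Introduction}

In this paper $\X,\Y\subset\C$ denote bounded domains, each bounded by $\ell$ disjoint Jordan curves. We call them $\ell$-connected Jordan domains, or just Jordan domains when $\ell=1$. For $\ell=1$, every homeomorphism between the boundaries extends to a homeomorphism between the closures, by the Jordan--Sch\"onflies theorem. Variational problems in Geometric Function Theory and Nonlinear Elasticity need an extension of finite energy, since otherwise there is no admissible deformation to minimize over.

\begin{question}\label{q}
For which $\X$, $\Y$ and $p$ can every homeomorphism $\varphi\colon\partial\X\onto\partial\Y$ be extended to a homeomorphism $h\colon\overline\X\onto\overline\Y$ in $\W^{1,p}(\X,\C)$?
\end{question}

If both domains are the unit disk $\D$, the answer is $p<2$, by a theorem of Verchota~\cite{Ve}. Our subject is the following far more general result of Koski and Onninen~\cite[Theorem~1.8]{KO}.

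\begin{theorem}\label{thm:main}
Suppose that $\X$ and $\Y$ are Jordan domains, that $\partial\Y$ is rectifiable, and that one of the following holds:
\begin{enumerate}
\item $p=1$ and $\partial\X$ is rectifiable;
\item $1<p<2$ and $\X$ has $s$-hyperbolic growth for some $s>p-1$.
\end{enumerate}
Then every homeomorphism $\varphi\colon\partial\X\onto\partial\Y$ extends to a homeomorphism $h\colon\overline\X\onto\overline\Y$ in $\W^{1,p}(\X,\C)$.
\end{theorem}

\begin{definition}\label{def:growth}
Let $0<s<1$. The domain $\X$ has \emph{$s$-hyperbolic growth} if there are $x_0\in\X$ and $C<\infty$ such that
\begin{equation}\label{eq:growth}
k_\X(x_0,x)\le C\dist(x,\partial\X)^{s-1}\qquad\text{for all }x\in\X .
\end{equation}
Here $k_\X(x_0,x)$ is the quasihyperbolic distance, the infimum of the integrals $\int_\gamma \abs{d\xi}/\dist(\xi,\partial\X)$ over rectifiable curves $\gamma\subset\X$ from $x_0$ to $x$.
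\end{definition}

Rectifiability cannot be dropped from (1), and $s=p-1$ is not enough in (2); see~\cite[Theorem~1.10]{KO}.

The proof in~\cite{KO} has two halves. The target is first reduced to the disk by Kovalev's theorem~\cite{Ko} that Lipschitz embeddings of the circle extend to Lipschitz homeomorphisms. That theorem rests on harmonic measure estimates and on lower bounds for the derivative of a Beurling--Ahlfors extension. The boundary map is then extended harmonically. Injectivity comes from the Rad\'o--Kneser--Choquet theorem. The energy is bounded by an approximation argument followed by a singular integral estimate, which uses Carleson's embedding theorem in case (1) and a splitting of the disk into regions in case (2).

Later work reaches more general targets, with the disk as the source. Dyadic constructions appear in~\cite{KKO,KO2,BJKXZ}. The extendable boundary maps are characterized for $1<p<\infty$ by Koski, Onninen and Xu~\cite{KOX}, and for $p=1$ by Koskela, Li, Zhou and Zhu~\cite{KLZZ}. Since the $p$-energy is not conformally invariant for $p<2$, results for the disk do not transfer directly to the sources in Theorem~\ref{thm:main}.

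We keep the two halves of~\cite{KO} and replace each by a computation in polar coordinates.

\smallskip
\emph{The target.} Some Lipschitz homeomorphism $\overline\D\onto\overline\Y$ is needed, but its boundary values are irrelevant. The derivative of a Riemann map of $\Y$ is bounded by an integrable function of the radius, and also by an integrable function of the angle. Reparametrizing the two variables separately therefore makes the map Lipschitz.

\smallskip
\emph{The source.} We extend a circle homeomorphism by averaging its argument over arcs of length $1-r$. Each circle $\abs z=r$ is mapped increasingly onto itself, so injectivity is immediate. The energy is bounded by a one-dimensional integral, the same one in cases (1) and (2).

\smallskip
Several ingredients have earlier sources. The overall factorization and the derivative bound~\eqref{eq:log} are from~\cite{KO}. Averaging a monotone function is the idea of Beurling and Ahlfors~\cite{BA}, and it is applied to the argument of a circle map in~\cite{Ko}. The construction closest to ours is in~\cite[Sections~3 and~4]{KLZZ}, which treats $\X=\D$ and $p=1$. There a circle-preserving extension is built by interpolating between smoothings of the argument, and is then composed with a Riemann map. Our Proposition~\ref{pro:target} is a weak form of Kovalev's theorem. We know of no earlier source for its proof given here, or for the criterion~\eqref{eq:criterion}.

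Because our extension respects level curves, it can be confined to a thin collar of the boundary. This gives the multiply connected theorem~\cite[Theorem~1.11]{KO} without the crosscuts, circle domain uniformization and induction used there. Orient each boundary curve so that the domain lies to its left. We call $\varphi\colon\partial\X\onto\partial\Y$ \emph{coherent} if it preserves the orientation of all these curves or reverses the orientation of all of them.

\begin{theorem}\label{thm:multiply}
Suppose that $\X$ and $\Y$ are $\ell$-connected Jordan domains, that $\partial\Y$ is rectifiable, and that \textup{(1)} or \textup{(2)} of Theorem~\ref{thm:main} holds. Then every coherent homeomorphism $\varphi\colon\partial\X\onto\partial\Y$ extends to a homeomorphism $h\colon\overline\X\onto\overline\Y$ in $\W^{1,p}(\X,\C)$.
\end{theorem}

Coherence is necessary for any homeomorphic extension to exist. It is tacit in the arXiv version of~\cite{KO} and cannot be omitted: consider the map equal to $z$ on one boundary circle of a round annulus centered at $0$ and to $\bar z$ on the other. The assumption in~\cite{KO} that the outer boundary curves correspond is not needed here.

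\section{Preliminaries}\label{sec:pre}

We write $\abs{Dh}$ for the operator norm of the differential, and $C$ for finite constants whose value may change.

\subsection{Riemann maps}
A conformal map $g$ of $\D$ onto a Jordan domain $\Omega$ extends to a homeomorphism of the closures, and it satisfies Koebe's estimate
\begin{equation}\label{eq:koebe}
\tfrac14(1-\abs z)\abs{g'(z)}\le\dist(g(z),\partial\Omega)\le 2(1-\abs z)\abs{g'(z)} ;
\end{equation}
see~\cite[Theorem~2.6 and Corollary~1.4]{Po}. We set
\[
M_g(r)=\max_{\theta\in\R}\abs{g'(re^{i\theta})},\qquad
N_g(\theta)=\sup_{0\le r<1}\abs{g'(re^{i\theta})} .
\]
Both functions are bounded below by $\abs{g'(0)}>0$.

\subsection{The Hardy space $H^1$}
A holomorphic function $u(z)=\sum_{k\ge0}a_kz^k$ in $\D$ belongs to $H^1$ if $\|u\|=\sup_{r<1}\frac1{2\pi}\int_0^{2\pi}\abs{u(re^{i\theta})}\,d\theta$ is finite. We use three classical facts.
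\begin{itemize}
\item[(a)] If $g$ maps $\D$ conformally onto a Jordan domain with rectifiable boundary, then $g'\in H^1$ \cite[Theorem~3.12]{Du}.
\item[(b)] Hardy's inequality: $\sum_{k\ge0}\abs{a_k}/(k+1)\le\pi\|u\|$ \cite[Corollary to Theorem~3.15]{Du}.
\item[(c)] The Hardy--Littlewood maximal theorem: if $u\in H^1$, then the function $\sup_{r<1}\abs{u(re^{i\theta})}$ is integrable over $[0,2\pi]$ \cite[Theorem~1.9]{Du}.
\end{itemize}

\begin{lemma}\label{lem:MN}
If $g$ maps $\D$ conformally onto a Jordan domain with rectifiable boundary, then $M_g\in L^1(0,1)$ and $N_g\in L^1(0,2\pi)$.
\end{lemma}

\begin{proof}
By (a), the function $g'(z)=\sum a_kz^k$ lies in $H^1$. Integrate the inequality $M_g(r)\le\sum\abs{a_k}r^k$ and use (b). The claim for $N_g$ is (c).
\end{proof}

\subsection{Lifts}\label{sec:lifts}
A \emph{lift} is a continuous, strictly increasing function $\psi\colon\R\to\R$ with $\psi(\theta+2\pi)=\psi(\theta)+2\pi$. The orientation preserving homeomorphisms of the circle are exactly the maps $e^{i\theta}\mapsto e^{i\psi(\theta)}$ with $\psi$ a lift. Compositions and averages of lifts are lifts.

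Suppose that $\rho$ is an increasing homeomorphism of $[0,1]$, that $\Theta$ is continuous on $[r_0,1]\times\R$, where $0\le r_0<1$, and that each $\Theta(r,\cdot)$ is a lift. Then
\begin{equation}\label{eq:polar}
re^{i\theta}\longmapsto\rho(r)e^{i\Theta(r,\theta)}
\end{equation}
is a continuous bijection of the compact set $\{r_0\le\abs z\le1\}$ onto $\{\rho(r_0)\le\abs w\le1\}$, and hence a homeomorphism.

\section{Sobolev integrability of the averaged extension}\label{sec:main}

Theorem~\ref{thm:main} is deduced at the end of this section from three statements. The first two concern the source and the third concerns the target.

\begin{theorem}\label{thm:disk}
Let $g$ map $\D$ conformally onto a Jordan domain $\X$, let $1\le p<2$, and assume that
\begin{equation}\label{eq:criterion}
\int_0^1\frac{M_g(r)^{2-p}}{(1-r)^{p-1}}\,dr<\infty .
\end{equation}
Given a lift $\psi$, define
\begin{equation}\label{eq:H}
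H(re^{i\theta})=re^{i\Psi(r,\theta)},\qquad
\Psi(r,\theta)=\int_0^1\psi\bigl(\theta+(1-r)\tau\bigr)\,d\tau .
\end{equation}
Then $H$ is a homeomorphism of $\overline\D$ onto itself with $H(e^{i\theta})=e^{i\psi(\theta)}$. The map $H\circ g^{-1}$ is locally Lipschitz in $\X$ and belongs to $\W^{1,p}(\X,\C)$.
\end{theorem}

\begin{proposition}\label{pro:source}
Under either hypothesis of Theorem~\ref{thm:main}, there is a conformal map $g\colon\D\onto\X$ satisfying~\eqref{eq:criterion}.
\end{proposition}

\begin{proposition}\label{pro:target}
Let $f$ map $\D$ conformally onto a Jordan domain $\Y$ with rectifiable boundary. There are an increasing Lipschitz homeomorphism $\rho$ of $[0,1]$ and a Lipschitz lift $\alpha$ such that
\[
F(re^{i\theta})=f\bigl(\rho(r)e^{i\alpha(\theta)}\bigr)
\]
is a Lipschitz homeomorphism of $\overline\D$ onto $\overline\Y$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
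The function $\Psi$ is continuous, each $\Psi(r,\cdot)$ is a lift, and $\Psi(1,\cdot)=\psi$. By \S\ref{sec:lifts}, $H$ is a homeomorphism with the stated boundary values.

Let $t=1-r>0$. Then $\Psi=\frac1t\int_\theta^{\theta+t}\psi$, so $\Psi$ is continuously differentiable, with
\[
\Psi_\theta=\frac{\psi(\theta+t)-\psi(\theta)}{t},\qquad
-\Psi_r=\frac{\psi(\theta+t)-\Psi}{t}.
\]
Since $\psi(\theta)\le\Psi\le\psi(\theta+t)$, we have $\abs{\Psi_r}\le\Psi_\theta$. Thus, away from the origin,
\[
\abs{DH}\le\abs{H_r}+r^{-1}\abs{H_\theta}\le1+2\Psi_\theta .
\]
Now $\Psi_\theta\le2\pi/t$ and $\int_0^{2\pi}\Psi_\theta\,d\theta=2\pi$. Therefore
\[
\abs{DH(re^{i\theta})}\le\frac{14}{1-r}
\qquad\text{and}\qquad
\int_0^{2\pi}\abs{DH(re^{i\theta})}\,d\theta\le6\pi .
\]
The first bound shows that $H$ is locally Lipschitz in $\D$. Apply it to the factor $\abs{DH}^{p-1}$, and apply the second bound to the remaining factor $\abs{DH}$. A change of variables then gives
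\[
\int_\X\abs{D(H\circ g^{-1})}^p=\int_\D\abs{DH}^p\abs{g'}^{2-p}
\le6\pi\cdot14^{p-1}\int_0^1\frac{M_g(r)^{2-p}}{(1-r)^{p-1}}\,dr<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:source}]
In case (1), condition~\eqref{eq:criterion} says that $M_g$ is integrable, which holds by Lemma~\ref{lem:MN}.

In case (2), choose $g$ with $g(0)=x_0$. If $\gamma$ joins $0$ to $z$ in $\D$, the upper bound in~\eqref{eq:koebe} shows that $g\circ\gamma$ has quasihyperbolic length at least $\frac12\int_\gamma\abs{dw}/(1-\abs w)$. Combining this with~\eqref{eq:growth} and the lower bound in~\eqref{eq:koebe}, we obtain
\[
\frac12\log\frac1{1-\abs z}\le k_\X(x_0,g(z))\le C\bigl((1-\abs z)\abs{g'(z)}\bigr)^{s-1}.
\]
Hence
\begin{equation}\label{eq:log}
M_g(r)\le\frac{C}{1-r}\Bigl(\log\frac1{1-r}\Bigr)^{-\frac1{1-s}},\qquad 0<r<1 .
\end{equation}
The integrand in~\eqref{eq:criterion} is bounded on $[0,\frac12]$. On $[\frac12,1)$ it is at most
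\[
\frac{C}{1-r}\Bigl(\log\frac1{1-r}\Bigr)^{-\frac{2-p}{1-s}},
\]
which is integrable because $s>p-1$ means $\frac{2-p}{1-s}>1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:target}]
By Lemma~\ref{lem:MN}, the numbers $A=\int_0^1M_f$ and $B=\frac1{2\pi}\int_0^{2\pi}N_f$ are finite. Define $\rho$ and $\alpha$ by
\[
\int_0^{\rho(r)}M_f=Ar,\qquad\int_0^{\alpha(\theta)}N_f=B\theta .
\]
Both integrands are at least $c=\abs{f'(0)}>0$. So $\rho$ is an increasing $(A/c)$-Lipschitz homeomorphism of $[0,1]$, and $\alpha$ is a $(B/c)$-Lipschitz lift. By \S\ref{sec:lifts}, $F$ is a homeomorphism of $\overline\D$ onto $\overline\Y$.

We use $\abs{f'}\le M_f$ along radii and $\abs{f'}\le N_f$ along circles. For $0\le r\le r'<1$ and $\theta\le\theta'$ this gives
\begin{align*}
\abs{F(r'e^{i\theta})-F(re^{i\theta})}&\le\int_{\rho(r)}^{\rho(r')}M_f=A\,(r'-r),\\
\abs{F(re^{i\theta'})-F(re^{i\theta})}&\le\rho(r)\int_{\alpha(\theta)}^{\alpha(\theta')}N_f\le\frac{AB}{c}\,r\,(\theta'-\theta).
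\end{align*}
Any two points $z,z'\in\D$ with $\abs z\le\abs{z'}$ are joined by an arc of the circle of radius $\abs z$ about $0$ followed by a radial segment, of total length at most $3\abs{z-z'}$. Thus $F$ is Lipschitz in $\D$, and by continuity in $\overline\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After reflecting the target if necessary, we may assume that $\varphi$ preserves orientation. Take $g$ from Proposition~\ref{pro:source} and $F$ from Proposition~\ref{pro:target}. Let $\psi$ be a lift of the circle homeomorphism $F^{-1}\circ\varphi\circ g$, and define $H$ by~\eqref{eq:H}. Then
\[
h=F\circ H\circ g^{-1}\colon\overline\X\onto\overline\Y
\]
is a homeomorphism extending $\varphi$. It is locally Lipschitz in $\X$, and $\abs{Dh}\le\Lip(F)\,\abs{D(H\circ g^{-1})}$ almost everywhere. By Theorem~\ref{thm:disk}, $h\in\W^{1,p}(\X,\C)$.
\end{proof}

For the next section we record the form of this extension:
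\begin{equation}\label{eq:formula}
h\bigl(g(re^{i\theta})\bigr)=f\bigl(\rho(r)e^{i\Theta(r,\theta)}\bigr),\qquad\Theta=\alpha\circ\Psi .
\end{equation}
Here $\rho$ is Lipschitz, $\Theta$ is continuous on $[0,1]\times\R$ and locally Lipschitz for $r<1$, and each $\Theta(r,\cdot)$ is a lift.

\section{The multiply connected case, proof of Theorem~\ref{thm:multiply}}

We use~\eqref{eq:formula} near each boundary curve and a diffeomorphism in the rest of the domain. The diffeomorphism comes from a standard fact about the Riemann sphere $\widehat\C$; see~\cite[\S8.3 and Chapter~9]{Hi}.

\begin{lemma}\label{lem:disks}
Let $\Delta_1,\dots,\Delta_\ell$ be pairwise disjoint closed topological disks in $\widehat\C$ with smooth boundaries, and let $\Delta_1',\dots,\Delta_\ell'$ be another such family. Then some orientation preserving diffeomorphism of $\widehat\C$ maps $\Delta_j$ onto $\Delta_j'$ for every $j$.
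\end{lemma}

Since $\varphi$ is coherent, we may assume after a reflection that it preserves the orientation of all the boundary curves $\Gamma_1,\dots,\Gamma_\ell$ of $\X$. Let $\X_j$ be the component of $\widehat\C\setminus\Gamma_j$ containing $\X$, and let $\Y_j$ be the component of $\widehat\C\setminus\varphi(\Gamma_j)$ containing $\Y$.

\subsection{One boundary curve}
We claim that $\varphi|_{\Gamma_j}$ extends to a homeomorphism $h_j\colon\overline{\X_j}\onto\overline{\Y_j}$ of the form~\eqref{eq:formula}, with $\abs{Dh_j}^p$ integrable near $\Gamma_j$. We denote the data in~\eqref{eq:formula} by $g_j\colon\D\onto\X_j$, $f_j\colon\D\onto\Y_j$, $\rho_j$ and $\Theta_j$.

If $\Gamma_j$ is an inner curve, apply the map $x\mapsto1/(x-a)$, where $a$ is a point enclosed by $\Gamma_j$. This makes $\Gamma_j$ the outer curve. The map is conformal and is bi-Lipschitz on $\overline\X$, so it affects neither the hypotheses nor the claim. Do the same in the target. We may thus assume that $\X_j$ and $\Y_j$ are bounded Jordan domains.

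The curve $\partial\Y_j$ is rectifiable, and in case (1) so is $\partial\X_j$. In case (2), the domain $\X_j$ inherits~\eqref{eq:growth}. Indeed, a point $x\in\X_j$ close to $\Gamma_j$ lies in $\X$ and satisfies
\[
k_{\X_j}(x_0,x)\le k_\X(x_0,x),\qquad\dist(x,\partial\X_j)=\dist(x,\partial\X),
\]
while $k_{\X_j}(x_0,\cdot)$ is bounded on compact subsets of $\X_j$. The construction of Section~\ref{sec:main} now gives $h_j$.

\subsection{Gluing}
For $0<r_0<1$ consider the smoothly bounded closed disks
\[
\Delta_j=\widehat\C\setminus g_j\bigl(\{\abs z<r_0\}\bigr),\qquad
\Delta_j'=\widehat\C\setminus f_j\bigl(\{\abs w<\rho_j(r_0)\}\bigr).
\]
As $r_0\to1$, they decrease to $\widehat\C\setminus\X_j$ and $\widehat\C\setminus\Y_j$. We may therefore fix $r_0$ so that each of the two families is pairwise disjoint. Then $\overline\X$ is the union of the compact set $\X_\circ=\widehat\C\setminus\bigcup_j\operatorname{int}\Delta_j\subset\X$ and the disjoint collars $U_j=g_j(\{r_0\le\abs z\le1\})$. In the same way, $\overline\Y$ is the union of $\Y_\circ=\widehat\C\setminus\bigcup_j\operatorname{int}\Delta_j'$ and the collars $V_j=f_j(\{\rho_j(r_0)\le\abs w\le1\})$.

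Let $h_\circ$ be the diffeomorphism from Lemma~\ref{lem:disks}. It maps $\X_\circ$ onto $\Y_\circ$. Since it preserves orientation, there are smooth lifts $\beta_j$ with
\[
h_\circ\bigl(g_j(r_0e^{i\theta})\bigr)=f_j\bigl(\rho_j(r_0)e^{i\beta_j(\theta)}\bigr).
\]
Choose a smooth function $\lambda\colon[r_0,1]\to[0,1]$ with $\lambda(r_0)=0$ and $\lambda=1$ near $1$. Set $h=h_\circ$ on $\X_\circ$, and define $h$ on $U_j$ by
\[
h\bigl(g_j(re^{i\theta})\bigr)=f_j\bigl(\rho_j(r)e^{i\widetilde\Theta_j(r,\theta)}\bigr),\qquad
\widetilde\Theta_j(r,\theta)=(1-\lambda(r))\beta_j(\theta)+\lambda(r)\Theta_j(r,\theta).
\]
Each $\widetilde\Theta_j(r,\cdot)$ is an average of two lifts. By \S\ref{sec:lifts}, this formula defines a homeomorphism of $U_j$ onto $V_j$. It agrees with $h_\circ$ on $\partial\Delta_j$ and with $h_j$ near $\Gamma_j$.

Hence $h\colon\overline\X\onto\overline\Y$ is a homeomorphism extending $\varphi$. It is locally Lipschitz in $\X$, because it is so on each of the pieces, which meet along smooth curves. Near each $\Gamma_j$ we have $\abs{Dh}^p=\abs{Dh_j}^p$, which is integrable. Therefore $h\in\W^{1,p}(\X,\C)$, and Theorem~\ref{thm:multiply} is proved.\qed

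\begin{thebibliography}{99}

\bibitem{BA} A. Beurling and L. Ahlfors, \emph{The boundary correspondence under quasiconformal mappings}, Acta Math. \textbf{96} (1956), 125--142.

\bibitem{BJKXZ} O. Bouchala, J. J\"a\"askel\"ainen, P. Koskela, H. Xu and X. Zhou, \emph{Homeomorphic Sobolev extensions of parametrizations of Jordan curves}, arXiv:2408.00506.

\bibitem{Du} P. L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, New York, 1970.

\bibitem{Hi} M. W. Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics 33, Springer, New York, 1976.

\bibitem{KKO} P. Koskela, A. Koski and J. Onninen, \emph{Sobolev homeomorphic extensions onto John domains}, arXiv:2004.09669.

\bibitem{KLZZ} P. Koskela, C. Li, X. Zhou and Y. Zhu, \emph{Homeomorphic Sobolev extensions to Jordan domains and the inner distance}, arXiv:2611.24317.

\bibitem{KO} A. Koski and J. Onninen, \emph{Sobolev homeomorphic extensions}, J. Eur. Math. Soc. \textbf{23} (2021), no.~12, 4065--4089. Theorem numbers refer to arXiv:1812.02085.

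\bibitem{KO2} A. Koski and J. Onninen, \emph{The Sobolev Jordan--Sch\"onflies problem}, arXiv:2008.09947.

\bibitem{KOX} A. Koski, J. Onninen and H. Xu, \emph{Characterizing Sobolev homeomorphic extensions via internal distances}, arXiv:2503.21132.

\bibitem{Ko} L. V. Kovalev, \emph{Optimal extension of Lipschitz embeddings in the plane}, arXiv:1808.04830.

\bibitem{Po} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, Berlin, 1992.

\bibitem{Ve} G. C. Verchota, \emph{Harmonic homeomorphisms of the closed disc to itself need be in $W^{1,p}$, $p<2$, but not $W^{1,2}$}, Proc. Amer. Math. Soc. \textbf{135} (2007), 891--894.

\end{thebibliography}

\end{document}
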